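# The worst-case complexity of the Fletcher–Reeves and Dai–Yuan conjugate gradient methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the worst-case iteration complexity of the unrestarted Fletcher–Reeves and Dai–Yuan methods with exact line search. On smooth strongly convex functions with condition number $\kappa$, convergence need not be linear: the complexity is $\Theta_\kappa(\varepsilon^{-(\sqrt\kappa-1)})$. On smooth convex functions it is $\exp\Theta(LR^2/\varepsilon)$. On smooth nonconvex functions it is $\exp((2+o(1))L\Delta/\varepsilon^2)$, already in $\mathbb R^3$. In contrast, the Polak–Ribière–Polyak method needs only $O(\kappa\log(1/\varepsilon))$ iterations, which improves the known $O(\kappa^2\log(1/\varepsilon))$. The main tool is the Dai–Yuan normalisation of the search direction.

## 1. The problem and the results

With $g_k=\nabla f(x_k)$, a nonlinear conjugate gradient method iterates
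$$d_0=-g_0,\qquad x_{k+1}=x_k+\alpha_kd_k,\qquad d_{k+1}=-g_{k+1}+\beta_{k+1}d_k .$$
The Fletcher–Reeves (FR) [6], Dai–Yuan (DY) [4] and Polak–Ribière–Polyak (PRP) choices of $\beta_{k+1}$ are, respectively,
$$\frac{|g_{k+1}|^2}{|g_k|^2},\qquad \frac{|g_{k+1}|^2}{\langle d_k,g_{k+1}-g_k\rangle},\qquad \frac{\langle g_{k+1},g_{k+1}-g_k\rangle}{|g_k|^2}.$$

Unless stated otherwise, the line search is *exact*: $\alpha_k>0$, $\langle g_{k+1},d_k\rangle=0$, and $x_{k+1}$ minimises $f$ on $[x_k,x_{k+1}]$. This covers both a global minimiser and the first stationary point on the ray. FR and DY then coincide. A run stays put once a gradient vanishes, so in upper bounds we may assume $g_k\neq0$.

For $\mu<L$, let $\mathcal F_{\mu,L}$ be the class of $f$ such that $f-\frac\mu2|\cdot|^2$ is convex with $(L-\mu)$-Lipschitz gradient. Thus $\mathcal F_{-L,L}$ consists of all functions with $L$-Lipschitz gradient. Write $f^*=\inf f$ and $\Delta=f(x_0)-f^*$. For $\mu>0$ put
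$$\kappa=L/\mu,\qquad q=\kappa^{-1/2},\qquad \gamma=\frac{1-q}{1+q},\qquad \nu=\sqrt\kappa-1 .$$

### Previous results

Zoutendijk [14], Al-Baali [1] and Dai and Yuan [4] proved $\liminf|g_k|=0$ under various line searches. Sato [11] extended the DY method and its proof to Riemannian manifolds. Made quantitative, this classical argument gives $O(\varepsilon^{-\kappa})$ iterations on strongly convex functions and exponential bounds otherwise (see Section 3).

On the negative side, Powell [9] showed on a planar quadratic that a poor FR direction can persist. Convergence in that example is slow but linear. Nemirovski and Yudin [8] showed that nonlinear conjugate gradients need not improve on steepest descent.

Das Gupta, Freund, Sun and Taylor [5] gave the first stated non-asymptotic bound for FR on $\mathcal F_{\mu,L}$. Its contraction factors are $1-\Theta_\kappa(k^{-2})$, so their product does not tend to zero. For PRP they proved the factor $\big((\kappa^2-1)/(\kappa^2+1)\big)^2$. They also computed worst cases numerically for up to four steps.

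Good complexity bounds are known for restarted or modified methods [3, 7], and [3] identifies the complexity of the classical methods as unresolved. To my knowledge, no earlier lower bound ruled out linear convergence of FR on $\mathcal F_{\mu,L}$, or polynomial complexity on smooth functions.

### New results

Theorems 1–4 concern FR and DY.

**Theorem 1 (strongly convex).** Let $0<\mu<L$.

(a) For all $f\in\mathcal F_{\mu,L}$ and $N\ge1$,
$$f(x_N)-f^*\le\Big(\frac{30\kappa}{\nu N}\Big)^{1/\nu}\Delta .$$

(b) On a separable Hilbert space there are $f\in\mathcal F_{\mu,L}$ and $x_0$ such that $f(x_N)-f^*\ge c_\kappa N^{-1/\nu}\Delta>0$ for all $N\geq1$. For each given $N$, dimension $N+2$ suffices, with the same constant $c_\kappa$.

**Theorem 2 (nonconvex).** Fix $n\ge3$. Over all $N$-step runs on functions in $\mathcal F_{-L,L}(\mathbb R^n)$ with $0<\Delta<\infty$,
$$\sup\ \frac{\min_{k\le N}|g_k|^2}{L\Delta}=\frac{2+o(1)}{\log N}.$$
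In the examples, each search line has a unique stationary point. The steps can also be made to satisfy the strong Wolfe conditions for any prescribed $0<c_1<c_2<1$ with $c_1<1/2$.

**Theorem 3 (convex).** Let $f\in\mathcal F_{0,L}$ have a minimiser $x^*$, and let $R=\sup\{|x-x^*|:f(x)\le f(x_0)\}<\infty$. For $N\ge2$,
$$f(x_N)-f^*\le 2LR^2/\log N .$$
For all large $N$, this bound is attained up to an absolute constant in dimension at most $N+2$.

**Theorem 4 (when convergence is linear).**

(a) Suppose $x_k\to x^*$, $\nabla f(x^*)=0$, $f$ is $C^2$ near $x^*$, and $\nabla^2f(x^*)\succ0$. If $\|\nabla^2f(x)-\nabla^2f(x^*)\|=O(|x-x^*|^\alpha)$ for some $\alpha>0$, then $f(x_k)\to f(x^*)$ Q-linearly.

(b) The Hölder condition cannot be dropped. For all $0<\mu<L$, some $f\in\mathcal F_{\mu,L}\cap C^2(\mathbb R^2)$ has a run with $x_k\to x^*$ and $|x_{k+1}-x^*|/|x_k-x^*|\to1$.

**Theorem 5 (PRP).** PRP satisfies $f(x_N)-f^*\le(1-1/\kappa)^N\Delta$ on $\mathcal F_{\mu,L}$ with $\mu>0$. In the setting of Theorem 3 it satisfies $f(x_N)-f^*\le2LR^2/N$.

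The upper bounds in Theorems 2 and 3 are just the classical argument; the rest is new. Together, the theorems separate FR and PRP exponentially in the worst case.

## 2. Two tools

### The Dai–Yuan normalisation

The key idea of [4, 11] is the identity $\beta_k=\langle g_k,d_k\rangle/\langle g_{k-1},d_{k-1}\rangle$. It makes the normalised directions $u_k=-d_k/\langle g_k,d_k\rangle$ telescope. With exact line search, $\langle g_k,d_k\rangle=-|g_k|^2$. Setting $u_{-1}=0$, the method becomes
$$u_k=u_{k-1}-\frac{g_k}{|g_k|^2},\qquad \langle g_k,u_{k-1}\rangle=0,\qquad x_{k+1}=x_k+t_ku_k,\quad t_k>0. \tag{1}$$
Consequently
$$\langle g_k,u_k\rangle=-1,\qquad S_k:=|u_k|^2=\sum_{m\le k}|g_m|^{-2}. \tag{2}$$

Call any sequence $(x_k,g_k)$ satisfying (1) an *orbit*. If $\nabla f(x_k)=g_k$ and $f$ is strictly convex on each search line, then the orbit is the unique run of the method from $x_0$.

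### Interpolation

For two triples $(x,g,f)$ and $(x',g',f')$ define
$$E=f-f'-\tfrac12\langle g+g',x-x'\rangle,$$
$$B=\frac{\langle g-g'-\mu(x-x'),\ L(x-x')-(g-g')\rangle}{2(L-\mu)} .$$

**Lemma 1** ([12, Theorem 4]; [2, Theorem 2.4]). A family $(x_j,g_j,f_j)$ in a Hilbert space is interpolated by some $f\in\mathcal F_{\mu,L}$ if and only if $|E|\le B$ for every pair.

Moreover, $f$ can be chosen so that $f\ge\phi$ whenever $\phi$ is continuous, $\phi-\frac\mu2|\cdot|^2$ is convex, and $\phi$ lies below all the parabolas $f_j+\langle g_j,x-x_j\rangle+\frac L2|x-x_j|^2$.

For $\mu=0$, the interpolant in [2] is the convex envelope of the infimum of these parabolas. The general case follows by subtracting $\frac\mu2|\cdot|^2$.

## 3. Upper bounds

Write $f_k=f(x_k)$ and $\delta_k=f_k-f_{k+1}$. The function $t\mapsto f(x_k+tu_k)$ has initial slope $-1$ and an $LS_k$-Lipschitz derivative. Hence $t_k\ge1/(LS_k)$ and
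$$\delta_kS_k\ge\frac1{2L}. \tag{3}$$
When there is a minimiser, we translate so that $x^*=0$ and $f^*=0$.

**The classical argument.** If $|g_k|\ge\varepsilon$ for $k\le N$, then (2) and (3) give $\delta_k\ge\varepsilon^2/(2L(k+1))$. Summing gives $\varepsilon^2\le2L\Delta/\log N$, the upper bound in Theorem 2.

In the convex case $|g_m|\ge f_m/R$, so $S_k\le(k+1)R^2/f_k^2$. Therefore
$$\frac1{f_{k+1}}-\frac1{f_k}\ge\frac{\delta_k}{f_k^2}\ge\frac1{2LR^2(k+1)},$$
which gives the upper bound in Theorem 3.

In the strongly convex case, $|g_m|^2\ge2\mu f_m$ gives in the same way only $f_N\le N^{-1/\kappa}f_0$.

**Two identities.** To do better, we pair $u_k$ with the position. Put $\Pi_k=f_kS_k$ and $W_k=\sum_{m<k}\delta_mS_m$. Induction using (1) and (2) gives
$$-\langle x_k,u_k\rangle=\sum_{m\le k}\frac{\langle g_m,x_m\rangle}{|g_m|^2}-\sum_{m<k}t_mS_m,\qquad \Pi_k=\sum_{m\le k}\frac{f_m}{|g_m|^2}-W_k. \tag{4}$$

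**Proof of Theorem 1(a).** Since
$$|g-g'|^2+\mu L|x-x'|^2\ge2\sqrt{\mu L}\,\langle g-g',x-x'\rangle,$$
Lemma 1 gives $|E|\le\frac\gamma2\langle g-g',x-x'\rangle$. Applying this to the pairs $x_m,x_{m+1}$ and $x_m,0$ yields
$$\delta_m\ge\frac q{1+q}\,t_m,\qquad \langle g_m,x_m\rangle\ge(1+q)f_m. \tag{5}$$

Scale $f$ so that $L=1/2$. Then $|x_k|^2\le4\kappa f_k$, and $W_N\ge N$ by (3). From (4) and (5),
$$2\sqrt{\kappa\Pi_k}\ge-\langle x_k,u_k\rangle\ge(1+q)(\Pi_k-\nu W_k).$$
Thus $\Pi_k\le\nu W_k+2\sqrt{\kappa\Pi_k}$, and so $\sqrt{\Pi_k}\le\sqrt{\nu W_k}+2\sqrt\kappa$. It follows that
$$\log\frac{f_0}{f_N}\ge\sum_{k<N}\frac{\delta_k}{f_k}=\sum_{k<N}\frac{W_{k+1}-W_k}{\Pi_k}\ge\int_0^N\frac{dw}{(\sqrt{\nu w}+2\sqrt\kappa)^2}\ge\frac2\nu\Big(\log\frac{\sqrt{\nu N}}{2\sqrt\kappa}-1\Big).$$
Since $4e^2<30$, this proves the claim. ∎

**Proof of Theorem 4(a).** Take $x^*=0$ and $f(0)=0$. For large $k$ we have $f_k\asymp|x_k|^2\asymp|g_k|^2$ and $\delta_kS_k\asymp1$. Taylor's formula gives
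$$t_k=2\delta_k\big(1+O(f_k^{\alpha/2})\big),\qquad \langle g_k,x_k\rangle=2f_k\big(1+O(f_k^{\alpha/2})\big).$$
By (4), the leading terms cancel in $2\Pi_k+\langle x_k,u_k\rangle$. Since $\langle x_k,u_k\rangle=O(\sqrt{\Pi_k})$, we obtain
$$\Pi_k=O\Big(1+\sum_{m\le k}f_m^{\alpha/2}\Big)=o(k).$$
Also $f_{k+1}\le(1-c/\Pi_k)f_k$ for some $c>0$ and all large $k$. So $f_k$ decays faster than every power of $k$. The sum above therefore converges, $\Pi_k$ is bounded, and convergence is Q-linear. ∎

**Proof of Theorem 5.** Use the same normalisation $u_k=d_k/|g_k|^2$. Put $v=g_{k+1}-g_k$ and $C_k=|g_k|^2|u_k|^2$, so that $C_k\ge1=C_0$. We have $u_k\perp g_{k+1}$ and $\langle v,u_k\rangle=1$. The PRP formula and Bessel's inequality give
$$C_{k+1}=1+\frac{\langle v,g_{k+1}\rangle^2}{|g_{k+1}|^2}|u_k|^2\le|v|^2|u_k|^2 .$$
For $f\in\mathcal F_{0,L}$, Lemma 1 and exactness give $\delta_k\ge|v|^2/(2L)$. By the AM–GM inequality,
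$$2L\sum_{k<N}\frac{\delta_k}{|g_k|^2}\ge\sum_{k<N}\frac{C_{k+1}}{C_k}\ge NC_N^{1/N}\ge N.$$
If $|g_k|^2\ge2\mu f_k$, then $\sum\delta_k/f_k\ge N/\kappa$, and AM–GM gives $\prod(1-\delta_k/f_k)\le(1-1/\kappa)^N$. If $|g_k|\ge f_k/R$, then $1/f_N\ge\sum\delta_k/f_k^2\ge N/(2LR^2)$. ∎

## 4. Explicit planar orbits

As in the classical counterexamples [10, 13], we prescribe the iterates first and construct the function afterwards. Identify $\mathbb R^2$ with $\mathbb C$. Given any numbers $\sigma_k\in(0,1]$, define
$$M_k=\Big(\sum_{m<k}\sigma_m\Big)^{1/2},\qquad \tau_k=M_{k+1}-M_k,\qquad h_k=(1+M_k^2)^{-1/2},$$
$$p_0=1,\qquad p_{k+1}=\frac{M_{k+1}}{M_k-i}\,p_k,\qquad z_k=(1+i\tau_k)p_k,\qquad r_k=|p_k|,\qquad \omega_k=h_k^2r_k^2 .$$
Since $\sigma_k=\tau_k^2+2\tau_kM_k$, we have $0\le\tau_kM_k\le\frac12$ and
$$r_k^2-r_{k+1}^2=(1-\sigma_k)\omega_k,\qquad \arg\frac{p_{k+1}}{p_k}=\arcsin h_k,\qquad \tau_k\le\sqrt{\sigma_k}\,h_k. \tag{6}$$
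In particular, $h_k$ and $r_k$ are nonincreasing. Direct substitution gives $z_k-p_{k+1}=-i(1-\tau_kM_k)p_{k+1}/M_{k+1}$. Hence
$$D^\circ_k:=z_{k+1}-z_k=\frac{i\lambda_kp_{k+1}}{M_{k+1}},\qquad \lambda_k=1+\tau_{k+1}M_{k+1}-\tau_kM_k\in[\tfrac12,\tfrac32], \tag{7}$$
and $|D_k^\circ|=\lambda_kh_kr_k$.

**The sequence $(z_k,p_k)$ is an orbit.** Indeed, $u_{k-1}:=iM_k/\bar p_k$ is orthogonal to $p_k$ and vanishes for $k=0$. Also $u_k=(iM_k-1)/\bar p_k=u_{k-1}-p_k/r_k^2$. By (7), $D_k^\circ=t_k^\circ u_k$ with $t_k^\circ=\lambda_k\omega_k$.

For a pair $j<k$, an unlabelled sum will always run over $j\le m<k$. Put
$$\Theta=\sum\arcsin h_m,\qquad \Lambda=\sum h_m^2 .$$
We have $h_{m+1}^{-1}-h_m^{-1}\le h_m/2$. So $h_m\ge\frac23h_j$ as long as $h_j+\dots+h_{m-1}\le1$. Since $\Theta>1$ forces $\sum h_m>2/\pi$,
$$\Theta>1\ \Longrightarrow\ \Lambda\ge0.4\,h_j. \tag{8}$$
If $\sigma_m\le\frac12$ for $j\le m<k$, then $r_k\le r_je^{-\Lambda/4}$, and therefore
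$$r_j-r_k\ge\tfrac15r_j\min(1,\Lambda),\qquad
\begin{cases}|p_j-p_k|\ge r_j\sin\Theta\ge h_jr_j&\text{if }\Theta\le1,\\ r_j-r_k\ge h_jr_j/13&\text{if }\Theta>1.\end{cases} \tag{9}$$

**Proof of Theorem 4(b).** Take $\sigma_k=\sigma/\sqrt{k+1}$ with $\sigma\le10^{-6}$. By (6) and (9), $|z_j-z_k|\ge h_jr_j/26$ for $j<k$. So the discs with centres $z_k$ and radii $\rho_k=h_kr_k/60$ are disjoint. Let $b$ be smooth, supported in the unit disc, and equal to $1$ near $0$. Define
$$f(z)=\tfrac12|z|^2+\sum_{k\ge0}\langle p_k-z_k,z-z_k\rangle\,b\Big(\frac{z-z_k}{\rho_k}\Big).$$
The $k$th term has $C^2$ norm at most $C\sqrt{\sigma_k}$, with $C$ absolute. The supports are disjoint and $\sigma_k\to0$, so the series converges in $C^2$ and $\|\nabla^2f-I\|\le C\sqrt\sigma$. For small $\sigma$, a multiple of $f$ lies in $\mathcal F_{\mu,L}$.

Since $\nabla f(z_k)=p_k$, the run from $z_0$ is $(z_k)$. Finally, $h_k\to0$ and $\sum_{k\ge0}h_k^2=\infty$. By (6), $z_k,p_k\to0$, so $x^*=0$, and $|z_{k+1}|/|z_k|\to1$. ∎

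## 5. Lifting the spiral

The spiral with $\sigma_k\to1-q$ decays at the rate required by Theorem 1. However, its successive turns are too close together for the function values we need. We separate them using extra dimensions, while keeping (1) exact.

Fix $q\in[0,1)$ and $0<\sigma\le\min(10^{-6},1-q)$. Let $K$ be a large integer, and set
$$\zeta_k=\min\{1,(2K/k)^{1/6}\}\quad(\zeta_0=1),\qquad \sigma_k=\sigma\zeta_k+(1-q)(1-\zeta_k),$$
$$\eta_k=(K+k)^{-1/5},\qquad e_k=(K+k)^{-1/6},\qquad \psi_k=\sum_{m<k}\eta_mh_m .$$

**Convention.** Constants in $O$, $\lesssim$ and $\asymp$ may depend on $q$ and $\sigma$, but not on $K$ or the indices. We take $K$ large in terms of $q$ and $\sigma$.

We have $h_k^2\asymp1/(k+1)$ and $\sigma_{k+1}-\sigma_k=O(h_k^2)$. Each of $\lambda_k$, $h_{k+1}/h_k$, $r_{k+1}/r_k$ and $\eta_{k+1}/\eta_k$ is $1+O(h_k^2)$ and is bounded away from zero. Moreover,
$$\sum_{m\ge k}\eta_mh_m^2\lesssim e_k,\qquad e_k\le K^{-1/6}\zeta_k. \tag{10}$$

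We use two lifts.

* **The twist.** Let $s$ be the sum of two independent random variables uniform on $[-1,1]$. Its characteristic function $\chi(t)=(\sin t/t)^2$ satisfies $0\le\chi(t)\le(1+t^2/3)^{-1}$. Work in the space of complex square-integrable functions of $s$, with real inner product $\operatorname{Re}\mathbb E[a\bar b]$. Put $Y_k=e^{is\psi_k}$ and $X_k=z_kY_k$.
* **The helix.** Work in $\mathbb C\times\mathbb R$, identifying $\mathbb C$ with $\mathbb C\times\{0\}$. Put $s=0$, $Y_k=1$ and $X_k=(z_k,y_k)$, where $y_k=\sum_{m<k}\eta_mh_mr_m$.

In both cases write $Z_k=z_kY_k$, $P_k=p_kY_k$, $T_k=P_k-Z_k=-i\tau_kP_k$ and $D_k=X_{k+1}-X_k$.

**Lemma 2.** For either lift there is an orbit $(X_k,G_k)$ with $G_k\in\operatorname{span}(X_0,\dots,X_{k+1})$ and
$$G_k=A_kP_k+O(\eta_kh_kr_k).$$
Here $A_k$ is a real function of $s$ with $\|A_{k+1}-A_k\|_\infty\lesssim\eta_kh_k^2$ and $\|A_k-1\|_\infty\lesssim e_k$.

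*Proof.* Put $V_0=-D_0$, and for $k\ge1$ put
$$b_k=\frac{\langle D_k,D_{k-1}\rangle}{|D_{k-1}|^2},\qquad V_k=b_kD_{k-1}-D_k .$$
Suppose that $b_k>0$ and $V_k\ne0$, as we verify below. For any $t_0>0$, set $t_k=t_0b_1\cdots b_k$ and $G_k=t_kV_k/|V_k|^2$. Then $u_k=D_k/t_k$ satisfies
$$u_{k-1}-u_k=V_k/t_k=G_k/|G_k|^2\ \perp\ u_{k-1},$$
so $(X_k,G_k)$ is an orbit. For the planar orbit the same formulas give $b_k^\circ=t_k^\circ/t_{k-1}^\circ$ and $V_k^\circ=\lambda_kh_k^2p_k$. Note that $b_k^\circ=1+O(h_k^2)$ and $b_k^\circ\gtrsim1$.

We compare the two constructions, dropping the index $k$ from $h,r,\eta$. For $k\geq1$ and $m\in\{k-1,k\}$,
$$D_m^\circ=ihp_k+O(h^2r),\qquad D_m=Y_kD_m^\circ+O(\eta hr).$$
Let $Q_k=(1+s\eta)^2$. We claim that
$$D_k-D_{k-1}=Y_k(D_k^\circ-D_{k-1}^\circ)-(Q_k-1)h^2P_k+O(\eta h^3r), \tag{11}$$
$$|D_k|^2=|D_k^\circ|^2\big(1+c\eta^2+O(\eta^2h^2)\big), \tag{12}$$
with $c=1$ for the helix and $c=2/3$ for the twist.

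For the helix, both follow from $y_{k+1}-y_k=\eta hr$ and the ratio estimates above. For the twist, $\psi_{k\pm1}-\psi_k=\pm\eta h+O(\eta h^3)$. Expanding the exponentials, the correction to the planar second difference is $Y_k$ times
$$is\eta h\,(z_{k+1}-z_{k-1})-\tfrac12s^2\eta^2h^2(z_{k+1}+z_{k-1})+O(\eta h^3r).$$
This gives (11). Formula (12) follows from
$$|D_k|^2=|D_k^\circ|^2+2\langle z_k,z_{k+1}\rangle(1-\chi(\eta h)),\qquad \langle z_k,z_{k+1}\rangle=r^2(1+O(h^2)).$$

Now insert (11), (12) and $|D_k^\circ-D_{k-1}^\circ|\lesssim h^2r$ into
$$2b_k=1+\frac{|D_k|^2}{|D_{k-1}|^2}-\frac{|D_k-D_{k-1}|^2}{|D_{k-1}|^2}.$$
We get $b_k=b_k^\circ(1+O(\eta h^2))>0$. Therefore
$$V_k=(b_k-1)D_{k-1}-(D_k-D_{k-1})=\lambda_kh^2\big(Q_kP_k+O(\eta hr)\big)\neq0 .$$
The last expression is also valid for $k=0$, where $h=r=1$.

By (10), the product $\prod b_k/b_k^\circ$ converges. Choose $t_0$ so that $t_k/t_k^\circ\to1$. Then $G_k$ has the stated form, with
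$$A_k=\frac{t_k}{t_k^\circ}\,\frac{Q_k}{\mathbb E Q_k^2}.$$
The increments of $A_k$ are $O(\eta_kh_k^2)$ and $A_k\to1$ uniformly, so (10) completes the proof. ∎

Next we assign provisional function values. With $a_m=\mathbb EA_m$, let
$$F_k=\tfrac12|z_k|^2+\tfrac12\sum_{m\ge k}(a_m-1)\big(|z_m|^2-|z_{m+1}|^2\big).$$
Since $|z_m|^2-|z_{m+1}|^2=O(\omega_m)$, the series converges and
$$F_k=\tfrac12|z_k|^2+O(K^{-1/7}r_k^2). \tag{13}$$

For $j<k$, let $E^\circ$ be the quantity $E$ for the triples $(X_j,G_j,F_j)$ and $(X_k,G_k,F_k)$. Put
$$\ell=|X_j-X_k|,\qquad \Gamma=|(G_j-Z_j)-(G_k-Z_k)|.$$

**Lemma 3.** Every pair $j<k$ is of one of the following three types.

* **Early** ($j<K$). Then $\Gamma\le200\sqrt\sigma\,\ell$ and $|E^\circ|\le200\sqrt\sigma\,\ell^2$. Also $r_{2K}^2\le6\sigma r_j^2$. If $k>2K$, then $\ell\ge r_j/4$.
* **Near** ($j\ge K$, $\Theta\le1$). Then $k\le2j$, $\Gamma\lesssim e_j\ell$, and
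$$2E^\circ=-\sum\sigma_m\omega_m+O(e_j\ell^2),\qquad \sum\omega_m\le(1+O(e_j))\ell^2 .$$
* **Far** ($j\ge K$, $\Theta>1$). Then $\Gamma\lesssim e_j\ell$, $|E^\circ|\lesssim e_j\ell^2$ and $\ell^2\gtrsim r_j^2\min(1,\Lambda)$. For the twist, $r_j^2-r_k^2\le(1+O(e_j))\ell^2$. For the helix, $\sum\omega_m\lesssim j^{-1/10}\ell^2$.

*Proof.* **Step 1: distances.** We prove the distance assertions and, for every pair,
$$\ell\gtrsim r_j\big(h_j+\min(1,\Lambda)\big). \tag{14}$$
Write $\psi=\psi_k-\psi_j$. With $\chi=\chi(\psi)$ for the twist and $\chi=1$ for the helix,
$$|P_j-P_k|^2=r_j^2+r_k^2-2\chi r_jr_k\cos\Theta. \tag{15}$$

*Early pairs.* For $m\le2K$ we have $\sigma_m=\sigma$. If $K\ge1/\sigma$, then $\sum_{m=K}^{2K-1}h_m^2\ge1/(3\sigma)$. Hence
$$r_{2K}^2\le e^{-1/(6\sigma)}r_K^2\le6\sigma r_j^2.$$
With (6), this gives $|T_m|\le3\sqrt\sigma\,h_jr_j$ for all $m\ge j$.

By (15), $|P_j-P_k|\ge r_j-r_k$ always, and $|P_j-P_k|\ge|p_j-p_k|$ when $\Theta\le1$. Use (9) if $k\le2K$, and $r_k\le r_j/2$ otherwise. In both cases,
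$$|P_j-P_k|\ge r_j\max\{h_j/13,\ \min(1,\Lambda)/5\}.$$
Hence $\ell\ge|P_j-P_k|-|T_j|-|T_k|\ge\frac12|P_j-P_k|$. This proves (14) and the assertion for $k>2K$. It also gives
$$|T_j|,\ |T_k|\le78\sqrt\sigma\,\ell. \tag{16}$$

*Near pairs.* Here $\sum h_m\le1$, so $\Lambda\le h_j$ and $k-j\lesssim\sqrt j$. For $j\le m\le k$, both $h_m/h_j$ and $r_m/r_j$ are $1+O(h_j)$. The directions of the planar steps lie in an arc of length at most $1$, and
$$X_k-X_j=Y_j(z_k-z_j)+O(\eta_j(k-j)h_jr_j).$$
Thus $\ell=(1+O(e_j))h_jr_j$ if $k=j+1$, and in general
$$\ell\ge\big(\cos\tfrac12-O(e_j)\big)(k-j)h_jr_j. \tag{17}$$
This proves (14). Since $2\cos^2\frac12>1$, it also proves the bound on $\sum\omega_m$.

*Far pairs.* For $m\ge j\ge K$ we have $\eta_m/h_m\gtrsim j^{3/10}$, so $\psi\gtrsim j^{3/10}\Lambda$. With (8),
$$\psi\gtrsim j^{-1/5},\qquad \psi^2\gtrsim j^{1/10}\Lambda. \tag{18}$$
We show for each lift that $\ell\gtrsim r_j\min(1,\psi)$. By (18), this implies (14), the bound $\ell^2\gtrsim r_j^2\min(1,\Lambda)$, and
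$$|T_j|,\ |T_k|\le h_jr_j\lesssim j^{-3/10}\ell\lesssim e_j\ell. \tag{19}$$

For the helix, $r_m\asymp r_j$ on $[j,2j]$ and $\psi_{2j}-\psi_j\gtrsim1$. So $\ell\ge y_k-y_j\gtrsim r_j\min(1,\psi)$. Also
$$\sum\omega_m\lesssim j^{-3/10}r_j(y_k-y_j)\lesssim j^{-1/10}\ell^2.$$

For the twist, (15) gives $|P_j-P_k|^2\ge(1-\chi)r_j^2\gtrsim r_j^2\min(1,\psi^2)$. By (18) and $|T_j|,|T_k|\le h_jr_j$, it follows that $\ell=(1+O(e_j))|P_j-P_k|$. It remains to bound $r_j^2-r_k^2$.

* If $k\le2j$, then (18) gives $r_j/r_k\le1+O(\Lambda)\le1+\psi^2/3$. So $\chi r_j\le r_k$, and (15) is at least $r_j^2-r_k^2$.
* If $k>2j$, then $\chi\lesssim j^{-3/5}$, and (15) is at least $(1-O(e_j))r_j^2$.

**Step 2: a common expansion.** By Lemma 2 and (10), the total variation of $A_m$ on $[j,k]$ is $O(e_j\min(1,\Lambda))$. With (14), this gives
$$G_m=A_jZ_m+T_m+O(e_j\ell)\qquad(m=j,k).$$
Since $|Z_m(s)|=|z_m|$ for all $s$,
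$$\langle A_j(Z_j+Z_k),X_j-X_k\rangle=a_j(|z_j|^2-|z_k|^2).$$
Summation by parts gives
$$2(F_j-F_k)-a_j(|z_j|^2-|z_k|^2)=\sum_{j<m<k}(a_m-a_{m-1})(|z_m|^2-|z_k|^2).$$
The right side is $O(e_jr_j^2\min(1,\Lambda)^2)$, which is $O(e_j\ell^2)$ by (14). Therefore
$$\Gamma=|T_j-T_k|+O(e_j\ell),\qquad E^\circ=\tfrac12\langle T_j+T_k,X_k-X_j\rangle+O(e_j\ell^2). \tag{20}$$
With (16) and (19), this settles early and far pairs.

**Step 3: near pairs.** For $m\ge K$ we have $\tau_m=\frac12\sigma_mh_m+O(h_m^3)$, so $|T_{m+1}-T_m|\lesssim h_m^2r_m$. By (17), the vectors $T_j,\dots,T_k$ differ by $O(h_j\ell)$, and $\sum|D_m|\lesssim\ell$. Thus (20) gives $\Gamma\lesssim e_j\ell$ and
$$E^\circ=\sum\langle T_{m+1},D_m\rangle+O(e_j\ell^2).$$
By (7),
$$\langle T_{m+1},D_m\rangle=-\tau_{m+1}r_{m+1}|D_m^\circ|+O(\eta_m\omega_m)=-\tfrac12\sigma_m\omega_m+O(e_j\omega_m).$$
Summing over $m$ finishes the proof. ∎

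## 6. Lower bounds

In each proof we choose $\sigma$ small first and then $K$ large. Neither depends on $N$.

### Proof of Theorem 1(b)

Scale so that $\mu=q$ and $L=1/q$. Use the twist, with values
$$f_k=F_k+\frac\gamma2\sum_{m\ge k}(1-\zeta_m)(r_m^2-r_{m+1}^2).$$
We check $|E|\le B$ for the triples $(X_k,G_k,f_k)$. For the twist, $X_k=Z_k$. Expanding $B$ shows that, when $\Gamma\le\ell$,
$$2B\ge\gamma\ell^2-C_q\Gamma\ell, \tag{21}$$
where $C_q$ depends only on $q$.

*Early pairs.* The difference $E-E^\circ$ vanishes if $k\le2K$. Otherwise it lies between $0$ and $r_{2K}^2/2\le48\sigma\ell^2$. So Lemma 3 and (21) give $|E|\le B$ once $\sigma$ is small in terms of $q$. We also require $\sigma\le\gamma/2$.

*Near pairs.* By (6) and Lemma 3,
$$2E=\sum c_m\omega_m+O(e_j\ell^2),\qquad c_m=\big(1+\gamma(1-\zeta_m)\big)(1-\sigma_m)-1 .$$
Clearly $c_m\le\gamma(1-\zeta_m)$. As a function of $\zeta_m\in[0,1]$, $c_m$ is concave, because it involves the product of a decreasing and a nondecreasing affine function. Its value at $0$ is $(1+\gamma)q-1=-\gamma$, and its value at $1$ is $-\sigma\geq-\gamma/2$. Since $m\le 2j$,
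$$|c_m|\le\gamma(1-\zeta_m/2)\le\gamma(1-\zeta_j/4).$$

*Far pairs.* Here
$$2E=\gamma\sum(1-\zeta_m)(r_m^2-r_{m+1}^2)+O(e_j\ell^2).$$
Since $1-\sigma_m\ge q>0$, we have $r_j^2-r_{2j}^2\gtrsim r_j^2$. Hence
$$\sum\zeta_m(r_m^2-r_{m+1}^2)\ge\zeta_{2j}\big(r_j^2-r_{\min(k,2j)}^2\big)\gtrsim\zeta_j(r_j^2-r_k^2).$$

For both near and far pairs, Lemma 3 and (21) now give
$$2|E|\le\gamma(1-c\zeta_j)\ell^2+O(e_j\ell^2),\qquad 2B\ge\gamma\ell^2-O(e_j\ell^2),$$
with $c>0$ independent of $K$. Since $e_j\le K^{-1/6}\zeta_j$, we get $|E|\le B$ for large $K$.

Fix such a $K$. Lemma 1 provides $f\in\mathcal F_{\mu,L}$ whose run from $X_0$ is $(X_k)$. As $k\to\infty$,
$$M_k^2=(1-q)k+O_K(k^{5/6}),\qquad (1-\sigma_k)h_k^2=\frac1{\nu k}+O_K(k^{-7/6}).$$
By (6), $k^{1/\nu}r_k^2$ tends to a positive limit. Thus $X_k,G_k\to0$, so $0$ is the minimiser. Strong convexity gives
$$f(X_N)-f^*\ge\tfrac\mu2r_N^2\ge c_\kappa N^{-1/\nu}\Delta .$$
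Restricting $f$ to $\operatorname{span}(X_0,\dots,X_{N+1})$ preserves the minimiser and the first $N$ steps. ∎

### The case $q=0$

For the remaining two proofs take $q=0$. For fixed $K$ we have $(1-\sigma_k)h_k^2=O_K(k^{-7/6})$. Hence $r_k\downarrow r_\infty>0$ and $k\omega_k\to r_\infty^2$.

For a parameter $w\in(0,1]$, use the values
$$f_k=F_k-\frac w2\sum_{m<k}(1-\zeta_m)\omega_m .$$
Then
$$2E=2E^\circ+w\sum(1-\zeta_m)\omega_m, \tag{22}$$
and the last term vanishes if $k\le2K$. For near pairs, Lemma 3 gives
$$2E=-\sum\big(\sigma\zeta_m+(1-w)(1-\zeta_m)\big)\omega_m+O(e_j\ell^2). \tag{23}$$

### Proof of the lower bound in Theorem 2

Use the helix with $w=1$, and fix $0<\vartheta<1/10$. For small $\sigma$ and large $K$, every pair satisfies
$$\Gamma\le\vartheta\ell/2,\qquad |E|\le\vartheta\ell^2/8. \tag{24}$$
For near pairs this follows from Lemma 3 and (23). For the other pairs it suffices to bound the last term of (22). For far pairs that term is $O(K^{-1/10}\ell^2)$. For early pairs with $k>2K$, we have $\ell\ge y_k-y_K\gtrsim r_K$, so the term is at most
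$$\sum_{K\le m<k}\omega_m\lesssim K^{-3/10}r_K(y_k-y_K)\lesssim K^{-3/10}\ell^2 .$$
This proves (24). Fix $\sigma$ and $K$.

Consider the triples $(X_k,\ G_k-Z_k,\ f_k-\frac12|z_k|^2)$ for $k\le N$. Subtracting a quadratic does not change $E$. For the class $\mathcal F_{-\vartheta,\vartheta}$,
$$B=\frac{\vartheta^2\ell^2-\Gamma^2}{4\vartheta}\ge\frac3{16}\vartheta\ell^2\geq|E| .$$
So Lemma 1 provides an interpolant $\varphi\in\mathcal F_{-\vartheta,\vartheta}(\mathbb R^3)$. Its last assertion, applied to a constant function, gives with (13)
$$\inf\varphi\ge\min_{k\le N}\Big(f_k-\tfrac12|z_k|^2-\frac{|G_k-Z_k|^2}{2\vartheta}\Big)\ge-\big(\tfrac12r_\infty^2+o(1)\big)\log N .$$

Set $f(z,y)=\frac12|z|^2+\varphi(z,y)$. Its gradient is Lipschitz with $L=1+\vartheta$, and $\Delta\le(\frac12r_\infty^2+o(1))\log N$.

Each $D_k$ makes an angle $O(\eta_k)$ with $\mathbb C$. With $K$ chosen large enough, the restriction of $f$ to each search line, parametrised by arc length, therefore lies in $\mathcal F_{1-2\vartheta,1+\vartheta}$. So each search line has a unique stationary point, and the run is $X_0,\dots,X_N$. By Lemma 2, we may also assume $|G_k|\ge(1-\vartheta)r_\infty$. Hence
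$$\frac{\min_{k\le N}|G_k|^2}{L\Delta}\ge\frac{(1-\vartheta)^2}{1+\vartheta}\cdot\frac{2-o(1)}{\log N}.$$
Since $\vartheta$ is arbitrary, this proves the lower bound.

Finally, (5) applied on each search line gives $\delta_k\ge(\frac12-O(\vartheta))t_k$. For small $\vartheta$ this is the Armijo condition with the prescribed $c_1<1/2$. The strong curvature condition holds because the steps are exact. ∎

**Consequence for Wolfe line searches.** Under the weak Wolfe conditions, DY satisfies $S_k\le\sum_{m\le k}|g_m|^{-2}$ [4, 11]. The Wolfe conditions also give $\delta_kS_k\ge c_1(1-c_2)/L$. So the classical argument of Section 3 applies, and the examples above match it. For fixed $c_1<1/2$ and $c_2$, the worst-case complexity of DY over all Wolfe steps is $\exp\Theta(L\Delta/\varepsilon^2)$. The lower bound also applies to Sato's Riemannian method, which reduces to DY on $\mathbb R^3$.

### Proof of the lower bound in Theorem 3

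Use the twist with $w=c_0/\log N\le1/4$ and $L=8/w$, where $c_0$ is a small constant chosen below. Take the triples $(X_k,G_k,f_k)$ for $k\le N$, together with $(0,0,0)$. We show that $|E|<B$ for every pair when $\mu=0$.

For two orbit points with $\Gamma\le\ell$,
$$2B\ge(1-w/2)\ell^2-\Gamma\ell .$$
For near pairs, (23) gives $2|E|\le(1-w-\zeta_j/4+O(e_j))\ell^2$. This is less than $2B$ for large $K$, uniformly in $w$.

By Lemmas 2 and 3 and (13), we can fix absolute constants $\sigma$ and $K$ so that, in addition:

* early and far pairs satisfy $\Gamma\le\ell/10$ and $|E^\circ|\le\ell^2/10$;
* each of $2F_k$, $\langle G_k,X_k\rangle$ and $|G_k|^2$ is within $1\%$ of $r_k^2$.

Far pairs, and early pairs with $k>2K$, satisfy $\ell^2\gtrsim r_j^2\min(1,\Lambda)$. Since $\Lambda\lesssim\log N$, the last term of (22) is at most $wr_j^2\Lambda\lesssim c_0\ell^2$. Similarly, $w\sum_{m<N}\omega_m\lesssim c_0$. Choose $c_0$ so that these two quantities are at most $\ell^2/10$ and $r_\infty^2/10$, respectively.

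Early and far pairs now satisfy $2|E|\le0.3\,\ell^2<2B$. Moreover, $2f_k\in[0.89,1.01]\,r_k^2$. So for a pair involving the origin,
$$2|E|=|2f_k-\langle G_k,X_k\rangle|\le0.12\,r_k^2<\langle G_k,X_k\rangle-|G_k|^2/L=2B .$$

These finitely many strict inequalities persist for some $\mu\in(0,1)$. Apply Lemma 1 with this $\mu$ in $\operatorname{span}(X_0,\dots,X_{N+1})$. The interpolant $f$ is strictly convex, has minimum value $0$ at $0$, and has run $X_0,\dots,X_N$.

Each parabola in Lemma 1 is nonnegative and has its vertex in the ball of radius $2$. It therefore lies above $\frac12|x|^2-4$, and so does $f$. Since $f(X_0)\le1$, we get $R^2\le10$. Finally, $L=8\log N/c_0$ gives
$$f(X_N)-f^*\ge\frac{r_\infty^2}3\ge\frac{c_0r_\infty^2}{240}\cdot\frac{LR^2}{\log N}.\qquad∎$$

**Scope.** The sharp lower bounds in Theorems 1 and 3 let the dimension grow with $N$, as is usual in first-order complexity. We do not determine the corresponding rates in a fixed dimension, or the best constant $c_\kappa$. Theorem 5 is an upper bound only.
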